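\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Vortex $N$-omers for every $N$: spectral drawings, prescribed constellations and a critical Rabi coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Vortex $N$-omers for every $N$}
\institute{}

\abstract{
Stable vortex $N$-omers in coherently coupled Bose-Einstein condensates are constructed analytically for every $N$ and every connected graph. For $U(N)$-symmetric interactions the vortices form a spectral drawing of the graph. For any fixed repulsive miscible interactions and large $N$, the couplings can be chosen to realize a prescribed constellation exactly, or to support exponentially many isomers. In the infinite plane a ground state of unit circulation exists at every Rabi strength. For equal densities it is a ${\mathbb C}P^{N-1}$ skyrmion below a critical spectral gap and an integer vortex above it, and we bound the critical gap on both sides.}

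\begin{document}
\maketitle

{\it Introduction} ---
A condensate with several components can share one quantum of circulation among several cores. This happens in multi-gap superconductors and in Bose-Einstein condensates (BECs) of several hyperfine states. In a BEC, vortices of different components repel each other \cite{Eto11}, while a Rabi coupling ties them together through the relative phase \cite{Son}. The balance produces dimers \cite{KTU} and trimers \cite{EN12}.

Eto and Nitta \cite{EN} labelled such molecules by the graph of Rabi couplings (see also Ref.~\cite{NEC}). They computed the graphs with $N\le4$ and a constellation of seven vortices, and found graphs with two isomers. They described the $U(N)$-symmetric complete graph by a variational ${\mathbb C}P^{N-1}$ skyrmion. Later studies of the interactions, motion and lattices of molecules treat two or three components, by simulation or by effective models \cite{Dantas,Orlova,Calderaro,Uranga}. Split cores also carry a skyrmion charge in superconductors \cite{Garaud}.

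Exact information is scarcer. Kasamatsu, Tsubota and Ueda noticed that the $U(2)$-symmetric dimer is an axisymmetric coreless vortex in a rotated basis \cite{KTU}. Ignat and Nguyen proved the existence and local minimality of such a vortex \cite{IN}, and we build on their theorem. Core splitting without Rabi coupling was studied rigorously in Ref.~\cite{ABM}. Global minimality of the one-component vortex in a disc was proved only recently \cite{CLWY,IN26}.

In this Letter we prove four results for general $N$.
(i) At and near the $U(N)$-symmetric point, every connected graph whose spectral gap is below a threshold has a stable $N$-omer. An eigenvector of the graph gives the vortex positions.
(ii) Every non-collinear set of $N$ points is, up to similarity, exactly the vortex set of a stable $N$-omer.
(iii) A single weighted graph can have $2^{\lfloor N/3\rfloor-1}$ stable isomers of different energies.
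(iv) In the plane, a ground state exists for all repulsive miscible interactions and all Rabi strengths. For equal densities it changes from a skyrmion to an integer vortex at one critical coupling.

{\it $N$-component BECs} ---
The Gross-Pitaevskii (GP) energy density of Ref.~\cite{EN} is
\begin{align*}
&\sum_j\Big(\frac{\hbar^2}{2m}|\nabla\Psi_j|^2-\mu_j|\Psi_j|^2\Big)\\
&\quad+\sum_{i,j}\Big(\frac{g_{ij}}2|\Psi_i|^2|\Psi_j|^2-\omega_{ij}\bar\Psi_i\Psi_j\Big).
\end{align*}
Here $g_{ii}=g$, $g_{ij}=\tilde g$ for $i\neq j$, and $g\ge\tilde g>0$. The couplings $\omega_{ij}=\omega_{ji}\ge0$ are the edge weights of a connected graph. We write $\av a=N^{-1}\sum_ja_j$ and $\|a\|^2=\av{|a|^2}$.

We assume that the vacuum is not empty. Replacing its components by their moduli does not raise the energy, and connectedness then makes all of them positive. Write the vacuum as $\sqrt n\,v$, with $v_j>0$ and $\|v\|=1$. Put $\Psi=\sqrt n\,\psi$ and $\bar\mu=[g+(N-1)\tilde g]n$, and measure lengths in units of $\hbar/\sqrt{2m\bar\mu}$. The energy above the vacuum is proportional to
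\begin{align}
E&=\int\big(\|\nabla\psi\|^2+W\big),\qquad W=\av{\bar\psi L\psi}+W_4,\nonumber\\
W_4&=\frac{1-\kappa}2(\|\psi\|^2-1)^2+\frac\kappa2\av{(|\psi|^2-v^2)^2},
\label{E}
\end{align}
where
\begin{equation}
\kappa=\frac{g-\tilde g}{g+(N-1)\tilde g}\le\frac{g-\tilde g}{N\tilde g}.
\label{kappa}
\end{equation}
Thus $0\le\kappa<1$. It is small near the $U(N)$-symmetric point, and also for any fixed interactions when $N$ is large.

The matrix $L$ has $L_{ij}=-\omega_{ij}/\bar\mu$ for $i\ne j$, and $Lv=0$ fixes its diagonal. Hence
\[
\av{\bar\psi L\psi}=\frac1{N\bar\mu}\sum_{i<j}\omega_{ij}v_iv_j\Big|\frac{\psi_i}{v_i}-\frac{\psi_j}{v_j}\Big|^2 .
\]
So $W$ vanishes only on the circle $\{e^{i\varphi}v\}$, and it is nondegenerate transversally to that circle. Every pair $(\omega,v)$ arises from suitable $\mu_j$.

Let $\delta>0$ be the smallest nonzero eigenvalue of $L$, and let $\Sigma$ be the unit sphere of its complex eigenspace. For equal densities ($v_j=1$), $L$ is the graph Laplacian and $\delta$ is the algebraic connectivity \cite{Fiedler}. The complete graph with equal $\omega$ and $\mu$ has
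\begin{equation}
\delta=\frac{N\omega}{\mu+(N-1)\omega}.
\label{KN}
\end{equation}

The GP equation is
\begin{align}
\Delta\psi_j={}&(L\psi)_j+(1-\kappa)(\|\psi\|^2-1)\psi_j\nonumber\\
&+\kappa(|\psi_j|^2-v_j^2)\psi_j .
\label{GP}
\end{align}
Multiplying by $r\partial_r\bar\psi$ gives the virial identity on the disc $D_r$,
\begin{equation}
2\int_{D_r}W=\oint\big(\|\psi_\theta\|^2-r^2\|\psi_r\|^2+r^2W\big)d\theta .
\label{vir}
\end{equation}
We first impose Dirichlet data, as in Ref.~\cite{EN}, namely $\psi=ve^{i\theta}$ on $\partial D_R$. A solution is called {\it stable} if it is a local minimum of $E$ in $H^1$.

{\it ${\mathbb C}P^{N-1}$ skyrmions} ---
Let $\kappa=0$. {\it The ground-state energy depends on the graph and on $N$ only through $\delta$. Every ground state has the form $\psi=uv+w\chi$ with a constant $\chi\in\Sigma$, where $(u,w)$ minimizes}
\[
J=\int|\nabla u|^2+|\nabla w|^2+\delta w^2+\tfrac12(1-|u|^2-w^2)^2 .
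\]

To see this, put $u=\av{v\psi}$, $\eta=\psi-uv$ and $w=\|\eta\|$. Then $\|\nabla\eta\|\ge|\nabla w|$ and $\av{\bar\eta L\eta}\ge\delta w^2$. Therefore $E(\psi)\ge J(u,w)=E(uv+w\chi)$ for every $\chi\in\Sigma$. If $\psi$ is a ground state, then $(u,w)$ minimizes $J$, and the maximum principle gives $w\equiv0$ or $w>0$. In the second case, equality forces $\eta/w$ to be a constant in $\Sigma$.

For explicit solutions we use Theorems 1.4 and 2.4 of Ref.~\cite{IN}, rescaled to $D_R$. Let $F_R(r)e^{i\theta}$ be the one-component vortex with $F_R(R)=1$. Let $-\Lambda_R$ be the lowest Dirichlet eigenvalue of $-\Delta-(1-F_R^2)$. The theorems state that $J$ has a critical point $(f(r)e^{i\theta},h(r))$ with $h>0$ in $D_R$, $f(R)=1$ and $h(R)=0$ if and only if $\delta<\Lambda_R$. It satisfies
\[
f>0,\quad f'>0,\quad h'<0,\quad V\equiv1-f^2-h^2>0
\]
on $(0,R)$. Up to the sign of $h$, it is the unique minimizer among axisymmetric pairs. Its second variation is positive definite under all perturbations, axisymmetric or not.

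We show in the last part that $\Lambda_R>0.239$ for large $R$. Until then we assume $\delta<\Lambda_R$. The equation for $f$ reads $(r^3(f/r)')'=-r^2Vf$, so $f/r$ decreases and $f'(0)>0$. Put $q=f/h$. Then $Z=q(r)e^{i\theta}$ is a diffeomorphism of $D_R$ onto $\mathbb C$.

{\it For every connected graph and every $\chi\in\Sigma$, the field}
\begin{equation}
\psi^\chi_j=v_jf(r)e^{i\theta}+\chi_jh(r)
\label{sol}
\end{equation}
{\it is a stable solution. Its $j$-th component has exactly one vortex, at the point $x_j$ given by}
\begin{equation}
Z(x_j)=-\chi_j/v_j .
\label{pos}
\end{equation}

Substitution shows that Eq.~(\ref{sol}) solves Eq.~(\ref{GP}). Equation~(\ref{pos}) follows from $\psi^\chi=h\,(vZ+\chi)$.

For stability, write a perturbation as $av+b\chi+\gamma$. Here $a$ is complex, $b$ is real, and $\gamma$ is pointwise orthogonal to $v$, $iv$ and $\chi$ in the real inner product. The second variation is that of $J$ in the direction $(a,b)$, plus
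\begin{equation}
\int\|\nabla\gamma\|^2+(\delta-V)\|\gamma\|^2+\av{\bar\gamma(L-\delta)\gamma}.
\label{hess}
\end{equation}
The positive function $h$ is a zero mode of $-\Delta+\delta-V$, so it is the ground state of that operator. Hence (\ref{hess}) is nonnegative, and it vanishes only for $\gamma=h\dot\chi$ with $\dot\chi$ tangent to $\Sigma$. The solutions (\ref{sol}) therefore form a nondegenerate manifold of local minima.

Placing vertex $j$ at $\chi_j/v_j$ is Hall's spectral drawing of a graph \cite{Hall}. The molecule is this drawing, distorted radially. Its energy density is axisymmetric, and its image in ${\mathbb C}P^{N-1}$ covers one projective line once. For the complete graph with equal couplings, $\Sigma=S^{2N-3}$. The ${\mathbb Z}_N$ polygon of Ref.~\cite{EN}, with $\chi_j=e^{2\pi ij/N}$, is one member of this degenerate family.

The radius $r_0$ of that polygon solves $q(r_0)=1$. In our units it depends on $N$ and $\omega$ only through Eq.~(\ref{KN}). {\it It obeys}
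\begin{equation}
c_0\,\delta^{-1/2}\le r_0\le\sqrt{2/\delta}+\sqrt2 ,
\label{size}
\end{equation}
{\it where $c_0>0$ is absolute and the lower bound holds for small $\delta$ and $R\ge\delta^{-1/2}$.}

Indeed, Eq.~(\ref{vir}) gives $\delta\int h^2+\frac12\int V^2\le\pi$. Averaging the decreasing functions $h^2$ and $1-f^2=V+h^2$ over $D_r$ yields
\begin{equation}
h^2\le\frac1{\delta r^2},\qquad 1-f^2\le\frac{\sqrt2}r+\frac1{\delta r^2}.
\label{bounds}
\end{equation}
Setting $f=h$ gives the upper bound.

For the lower bound let $\ell=e^{-4\pi}/\sqrt{2\delta}$. Let $\sigma=\sin[\frac14\ln(r/\ell)]$ on $\ell<r<e^{4\pi}\ell$, and $\sigma=0$ elsewhere. Testing $-\Delta+\delta-V\ge0$ on $f\sigma$ gives
\[
\int f^2\big(|\nabla\sigma|^2-\sigma^2/r^2+\delta\sigma^2\big)\ge0 .
\]
Since $\delta\le1/(2r^2)$ on the support, $f(\ell)^2\le1/8$. If $r_0\le\ell/2$, then $V\ge3/4$ on $\ell/2<r<\ell$. This contradicts $\int V^2\le2\pi$ once $\ell\ge3$.

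Equation~(\ref{bounds}) and the decrease of $f/r$ also give
\begin{equation}
q(r)\ge c_1r
\label{qlow}
\end{equation}
for all large $R$, with $c_1>0$ depending only on $\delta$.

{\it Vortex molecules} ---
Now let $\kappa>0$ and replace $L$ by $L+\kappa B$, where $B$ is real symmetric and $Bv=0$. On the family (\ref{sol}), the coefficient of $\kappa$ in the energy is a constant plus
\begin{equation}
S(\chi)=c_2\av{\bar\chi B\chi}+c_3\av{v^2|\chi|^2}+\tfrac12c_4\av{|\chi|^4},
\label{S}
\end{equation}
where $c_2=\int h^2$, $c_3=\int h^2(2f^2-1)$ and $c_4=\int h^4$.

We apply the Lyapunov-Schmidt reduction. A field near the family is $\psi^\chi+\nu$, with $\nu$ orthogonal in $L^2$ to the zero modes. The second variation is positive definite on such $\nu$. The normal part of Eq.~(\ref{GP}) therefore has a unique small solution $\nu(\kappa,\chi)$. It depends smoothly on $(\kappa,\chi)$, it is $O(\kappa)$ in $W^{2,4}\subset C^1$, and it is a strict local minimum of $E$ at fixed $\chi$.

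The resulting energy is a constant plus $\kappa S_\kappa(\chi)$, where $S_\kappa=S+O(\kappa)$ together with its derivatives. The reduction respects rotations ($\chi\to e^{i\alpha}\chi$), the reflection ($\chi\to\bar\chi$) and the symmetries of the couplings. Each local minimum of $S_\kappa$ gives a stable solution, and at least one exists because $\Sigma$ is compact. Nondegenerate zeros persist under $C^1$ perturbations.

It follows that {\it every connected graph with $\delta<\Lambda_R$ has a stable $N$-omer for small $\kappa$, with exactly one vortex in each component.} In the first two examples $B=0$.

{\bf Dimers and rods}:
If $\delta$ is a simple eigenvalue, as it is for the dimer, then $\Sigma$ is a single rotation orbit. We may take $\chi$ real. The solution is then invariant under the reflection, so the unique zero of each component lies on the real axis. The molecule is an exactly straight rod.

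{\bf Trimers and polygons}:
For the $N$-cycle with equal couplings and densities, $\chi_j=ae^{2\pi ij/N}+be^{-2\pi ij/N}$. If $N=3$ or $N\ge5$, then $\av{|\chi|^4}=1+2|ab|^2$. The minima $a=0$ and $b=0$ are nondegenerate modulo rotations. Each is fixed, up to a rotation, by the cyclic shift, so each remains a minimum of $S_\kappa$. They give two exactly regular polygons of opposite chirality.

{\bf $N$-omers}:
For large molecules we need estimates that are uniform in $N$. Take $L=\delta\Pi$, where $\Pi\psi=\psi-v\av{v\psi}$. Suppose that $v_j$, $1/v_j$, $|\chi^*_j|$ and $\sum_i|B_{ij}|$ are at most $C$. Let $\chi^*$ be a critical point of $S$ whose Hessian, transversally to the rotation $i\chi^*$, has two properties:

(a) It is at least $1/C$.

(b) It is the restriction of $A+K$. Here $A$ is block diagonal, with at most three components per block and $1/C\le A\le C$, and the entries of $K$ are at most $C/N$ in modulus.

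{\it Then $\chi^*$ continues to a stable $N$-omer for $0<\kappa<\kappa_0(C,\delta,R)$. Each vortex lies within $O(\kappa)$ of the position (\ref{pos}), uniformly in $N$.}

To prove this, measure all vectors by their largest component. In this norm Eq.~(\ref{GP}) is polynomial with uniformly bounded coefficients, and the projections onto $v$ and $\chi$ are uniformly bounded. At $\kappa=0$ the linearization consists of the Hessian of $J$ and of $-\Delta+\delta-V$ acting on each $\gamma_j$, with $\int h\gamma_j=0$. Neither operator depends on $N$. The contraction that defines $\nu$ is therefore uniform, and so is the positivity of the normal second variation.

The remaining part of Eq.~(\ref{GP}), written with leading term $-\Delta\psi$, has the form $h\lambda$ with $\lambda$ tangent to $\Sigma$. Differentiating the constraint on $\nu$ gives
\[
\kappa\nabla S_\kappa=2\Big(c_2+\int h\,\re\av{\bar\chi\nu}\Big)\lambda .
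\]
Hence $\nabla S_\kappa=\nabla S+O(\kappa)$ in the maximum norm, together with its derivative.

By (a), the inverse Hessian is bounded in $\|\cdot\|$. A matrix with entries $O(1/N)$ is bounded from $\|\cdot\|$ to the maximum norm. By (b), the inverse Hessian is thus bounded in the maximum norm as well. The implicit function theorem now moves $\chi^*$ by $O(\kappa)$ in each component. The Hessian changes by a symmetric operator of size $O(\kappa)$ in the maximum norm, whose eigenvalues are therefore $O(\kappa)$. So it stays positive, which proves the claim.

This lets us design molecules. Given $\chi^*\in\Sigma$, a number $\beta>0$ and a real matrix $P\ge0$ with $P\chi^*=0$, choose
\begin{equation}
c_2B=\Pi\big[\beta P-\mathrm{diag}(c_4|\chi_j^*|^2+c_3v_j^2)\big]\Pi .
\label{B}
\end{equation}
Up to a constant, Eq.~(\ref{S}) becomes
\begin{equation}
S=\tfrac12c_4\av{(|\chi|^2-|\chi^*|^2)^2}+\beta\av{\bar\chi P\chi}.
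\label{design}
\end{equation}
It vanishes at $\chi^*$, and its quadratic part there is
\begin{equation}
2c_4\av{(\chi^*\!\cdot\dot\chi)^2}+\beta\av{\bar{\dot\chi}P\dot\chi}.
\label{quad}
\end{equation}
The centred dot is the scalar product of ${\mathbb R}^2=\mathbb C$. The matrix $P$ plays the role of a stress matrix in rigidity theory \cite{Connelly}.

{\bf Constellations}:
Call points $z_1,\dots,z_N$ of the closed unit disc {\it $\tau$-regular} if two conditions hold. First, $\av{pz}=0$ for some weights $p_j\in[\tau,1]$. Second,
\begin{equation}
\av{(z\cdot Tz)^2}\ge\tau\,\mathrm{tr}\,T^2
\label{reg}
\end{equation}
for all real symmetric $2\times2$ matrices $T$.

Every non-collinear set is similar to a $\tau$-regular one for some $\tau>0$. It suffices to put the origin inside the convex hull and off all lines through two of the points, since a quadratic form that vanishes on three lines is zero.

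{\it Fix $\delta\le0.239$, $\tau>0$ and a sufficiently large $R$. There is $\kappa_0>0$, independent of $N$, with the following property. For $0<\kappa<\kappa_0$, every $\tau$-regular constellation is, after a dilation, exactly the vortex set of a stable $N$-omer with suitable $\mu_j$ and positive $\omega_{ij}$.}

By Eq.~(\ref{kappa}), this covers every fixed $g>\tilde g>0$ once $N$ is large.

For a scale $t>0$ put $q_j=q(t|z_j|)$ and
\[
v_j^2\propto p_j|z_j|/q_j,\qquad\chi_j^*=-v_jZ(tz_j),
\]
with $\|v\|=1$ and the limiting value used when $z_j=0$. Then $\av{v\chi^*}\propto\av{pz}=0$, and
\[
\|\chi^*\|^2=\av{p|z|q}\big/\av{p|z|/q}.
\]
This increases with $t$. It is at most $q(t)^2$, and by Eqs.~(\ref{qlow}) and (\ref{reg}) it is at least $(c_1\tau t)^2$. So $\|\chi^*\|=1$ for a unique $t\in[r_0,1/(c_1\tau)]$. We take $R>2/(c_1\tau)$. Then $\chi_j^*=-s_jz_j$, and both $s_j$ and $v_j$ lie between positive constants independent of $N$.

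Take $\beta=1$, and let $P$ project onto the orthogonal complement of $\re\chi^*$ and $\im\chi^*$. By Eq.~(\ref{reg}), $1-P$ has entries $O(1/N)$, which gives (b).

Any variation can be written $\dot\chi_j=T\chi^*_j+(P\dot\chi)_j$ with a real $2\times2$ matrix $T$. The second term of (\ref{quad}) controls $P\dot\chi$. By Eq.~(\ref{reg}), the first term then controls the symmetric part of $T$. The antisymmetric part is a rotation. This gives (a).

The couplings $\omega_{ij}=\bar\mu[\delta v_iv_j+O(\kappa)]/N$ are positive, and the vortices lie at $x_j=tz_j+O(\kappa)$.

To remove the error, repeat the construction for all $y$ with $\max_j|y_j-z_j|\le\epsilon$, where $\epsilon=\epsilon(\tau)$ is small. Use the weights $p_j(1+e\cdot y_j)$, with the vector $e=O(\epsilon)$ chosen to make the weighted mean of $y$ vanish. All estimates stay uniform. Once the rotation is fixed by $\im\av{\bar\chi^*\chi}=0$, the vortex positions $x(y)$ and the scale $t(y)$ are continuous in $y$. For small $\kappa$, the map $y\mapsto y+z-x(y)/t(y)$ sends this ball into itself. At a Brouwer fixed point, $x_j=t(y)z_j$ for all $j$.

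{\bf Isomers}:
{\it Fix any $g>\tilde g>0$ and $\delta<\Lambda_R$. For all large $N$ there are positive Rabi couplings, with equal vacuum densities, that support at least $2^{\lfloor N/3\rfloor-1}$ stable $N$-omers of pairwise different energies.}

Let $k=\lfloor N/3\rfloor$. Choose $k$ triangles $(\chi^*_{a0},\chi^*_{a1},\chi^*_{a2})$ from a fixed compact family of nondegenerate triangles with centroid $0$ and $\chi^*_{a0}>0$. Set the remaining components, at most two, to zero, and rescale so that $\|\chi^*\|=1$. Define $P$ by
\begin{align*}
N\av{\bar\chi P\chi}={}&\sum_a|\chi_{a0}+\chi_{a1}+\chi_{a2}|^2\\
&+\sum_a|\chi_{a0}-m\chi^*_{a0}|^2+\sum_{\rm rest}|\chi_j|^2,
\end{align*}
where $m=\sum_a\chi^*_{a0}\chi_{a0}/\sum_a(\chi_{a0}^*)^2$. Reflecting any triangle in the real axis preserves the moduli and the condition $P\chi=0$. The same function (\ref{design}) therefore vanishes at all $2^k$ reflected configurations.

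We check (a) and (b) at each of them. The form (\ref{quad}) controls $\dot\chi_{a0}-\dot m\chi^*_{a0}$ and $\re\dot\chi_{a0}$, and hence $\re\dot m$. Subtracting a rotation removes $\im\dot m$, so the form controls $\dot\chi_{a0}$, and then $\dot\chi_{a1}+\dot\chi_{a2}$. It also controls $\chi^*_{a1}\cdot\dot\chi_{a1}$ and $\chi^*_{a2}\cdot\dot\chi_{a2}$. These two vertices are uniformly linearly independent, so (a) follows.

The matrix $P$ is block diagonal apart from a rank-one term with entries $O(1/N)$. The same argument with $\dot m=0$ shows that the blocks of (\ref{quad}) are uniformly positive. This is (b).

The couplings satisfy
\[
N\omega_{ij}/\bar\mu\ge\delta-N\kappa\beta/c_2-O(\kappa).
\]
Choose $\beta=c_2\delta\tilde g/[2(g-\tilde g)]$. By Eq.~(\ref{kappa}), for large $N$ the couplings are positive and $\kappa<\kappa_0$. All $2^k$ configurations then give stable solutions, which form $2^{k-1}$ mirror pairs.

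Finally add $\sum_{a\ge2}\epsilon_a|\psi_{11}-\psi_{a1}|^2$ to $W$, which only changes $\omega_{ij}$ and $\mu_j$. The solutions persist for small $\epsilon_a$, and
\[
\partial E/\partial\epsilon_a=c_2|\chi^*_{11}-\chi^*_{a1}|^2+O(\kappa).
\]
This changes by an amount of order one when triangle $a$ is reflected relative to triangle $1$. The energies of different mirror pairs thus have different gradients, so they are all different for generic small $\epsilon_a$.

{\it Vortex molecules in an infinite system} ---
We now remove the boundary and allow every $0\le\kappa<1$ and every $\delta>0$. Consider locally Lipschitz fields which, outside some disc, have the form
\begin{equation}
\psi=e^{i\varphi}(v+\zeta),\quad\varphi=d\,\theta+\xi,\quad\im\av{v\zeta}=0,
\label{far}
\end{equation}
with $d\in\mathbb Z$, $\nabla\xi\in L^2$, $\zeta\in H^1$, and $\zeta\to0$ at infinity. Let $\cal A$ be the class with $d=1$. In this class every component winds once, and all vortices lie in a bounded region.

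Far away, the energy density of a field in $\cal A$ is $r^{-2}+2r^{-2}\xi_\theta$ plus an integrable function. Since $\oint\xi_\theta\,d\theta=0$, the limit
\[
{\cal E}=\lim_{r\to\infty}\big[E(\psi;D_r)-2\pi\ln r\big]
\]
exists. A ground state is a minimizer of $\cal E$ in $\cal A$. The first two arguments below also apply to $N=1$.

{\bf Existence}:
{\it Every connected graph has a ground state, for every $g\ge\tilde g>0$ and every Rabi strength.}

We first extend the quantization theorem of Ref.~\cite{BMR}. We claim that every bounded solution in the plane with $\int W<\infty$ has the form (\ref{far}) and satisfies
\begin{equation}
\int W=\pi d^2 .
\label{quant}
\end{equation}

Its derivatives are bounded, so it approaches the vacuum circle at infinity. Limits of its distant translates are bounded harmonic functions, so $\nabla\psi\to0$. This gives the representation (\ref{far}) with $\zeta\in L^2$ and $\nabla\xi\to0$.

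The current $\im\av{\bar\psi\nabla\psi}=\nabla\varphi+O(\|\zeta\|)$ is divergence free. After extending $\xi$ smoothly to the plane, we get $\Delta\xi=\mathrm{div}\,X$ with $X\in L^2$. So $\nabla\xi$ is the sum of an $L^2$ field and a harmonic field. The averages of the harmonic field over large discs tend to zero, so it vanishes. Hence $\nabla\xi\in L^2$.

Write $\psi=\rho e^{i\varphi}v+\eta$ with $\av{v\eta}=0$. Then $\|\zeta\|^2=(\rho-1)^2+\|\eta\|^2$, and
\begin{align*}
\tfrac12\Delta\|\zeta\|^2={}&|\nabla\rho|^2+\|\nabla\eta\|^2+\rho(\rho-1)|\nabla\varphi|^2\\
&+\re\av{e^{-i\varphi}\bar\zeta\,\Delta\psi}.
\end{align*}
The last term is nonnegative for small $\zeta$, because the vacuum is nondegenerate. The third term is integrable. Integrating against cutoffs gives $\nabla\rho,\nabla\eta\in L^2$, and so $\zeta\in H^1$. There are therefore radii $r_n\to\infty$ on which
\begin{equation}
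r^2\oint\big(|\nabla\xi|^2+\|\nabla\zeta\|^2+\|\zeta\|^2\big)d\theta\to0 .
\label{radii}
\end{equation}
Along these radii, Eq.~(\ref{vir}) gives Eq.~(\ref{quant}).

Now let $\psi^R$ minimize $E$ in $D_R$. The maximum principle gives $\|\psi^R\|\le\max_jv_j$, so the derivatives are uniformly bounded. As in Ref.~\cite{BBH}, Eq.~(\ref{vir}) gives
\begin{equation}
2\int_{D_R}W+R^2\oint\|\psi^R_r\|^2d\theta=2\pi .
\label{budget}
\end{equation}
Call $x$ a core point if $\psi^R(x)$ is at distance at least $1/2$ from the vacuum circle. The boundary winding forces core points to exist. Move one of them to the origin and let $R\to\infty$ along a subsequence.

Suppose that the boundary stayed at a bounded distance. By Eq.~(\ref{budget}), the limit would be a half-plane solution with a constant vacuum boundary value and zero normal derivative. Its extension by that constant would be an analytic solution in the plane, hence constant. This is impossible at a core point.

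The limit is thus a solution in the plane with $0<\int W\le\pi$. By Eq.~(\ref{quant}), $|d|=1$ and $\int W=\pi$. This exhausts Eq.~(\ref{budget}). Each core point carries a fixed amount of $\int W$ in its neighbourhood, so none escapes to infinity, and $d=+1$.

The limit minimizes $E$ under compactly supported changes. Given a competitor in $\cal A$, adjust its constant phase so that the two functions $\xi$ have the same mean on $D_{2r}\setminus D_r$. Interpolate $\xi$ and $\zeta$ across this annulus. By the Poincar\'e inequality, the annulus then carries the energy $2\pi\ln2+o(1)$. Letting $r\to\infty$ shows that the limit minimizes $\cal E$.

{\bf Skyrmion charge}:
From now on assume equal densities or $\kappa=0$. Let $U=F(r)e^{i\theta}$ be the one-component vortex in the plane. It has $F'>0$, $1-F^2=O(r^{-2})$ and $F'=O(r^{-3})$ \cite{HH}. We call $Uv$, up to translation and phase, the integer vortex.

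{\it A solution in $\cal A$ is either the integer vortex, or its total density vanishes nowhere and it is a ${\mathbb C}P^{N-1}$ skyrmion of charge one.}

We adapt Mironescu's argument \cite{Mironescu}. Suppose that $\psi(0)=0$. Put $Y=\psi/F$ and $\alpha=rF'/F>0$, and define
\begin{align*}
H(r)=\oint\big[&\|Y_\theta\|^2-\|Y\|^2-r^2\|Y_r\|^2\\
&+r^2\av{\bar YLY}+r^2F^2W_4(Y)\big]d\theta .
\end{align*}
Equation~(\ref{GP}) becomes
\[
\Delta Y+\frac{2\alpha}rY_r+\frac Y{r^2}=LY+\frac{F^2}2\nabla W_4(Y),
\]
with the gradient taken for the norm $\|\cdot\|$. It follows that
\begin{align*}
H'=2r\oint\big[&2\alpha\|Y_r\|^2+\av{\bar YLY}\\
&+(1+\alpha)F^2W_4(Y)\big]d\theta\ge0 .
\end{align*}
As $r\to0$, $Y$ tends to a combination of $\cos\theta$ and $\sin\theta$, and $rY_r\to0$. So $H\to0$. By Eq.~(\ref{radii}), $H(r_n)\to0$ as well.

Hence $H'\equiv0$, which means $Y=y(\theta)v$ with $|y|=1$ and $y''+y=0$. Since the winding is one, $\psi$ is the integer vortex.

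If instead $\psi$ has no zero, it defines a map into ${\mathbb C}P^{N-1}$. By Stokes' theorem, $2\pi$ times its charge is the circulation of $\im\av{\bar\psi\nabla\psi}/\|\psi\|^2$ at infinity. By Eq.~(\ref{radii}), this circulation is $2\pi$.

{\bf Critical coupling}:
Scale $L$ by a common factor at fixed $v$ and $\kappa$. The energy of the integer vortex does not change, while that of any field with $\eta\not\equiv0$ increases strictly. Hence there is a single critical gap $\delta_c$.

{\it All ground states are skyrmions for $\delta<\delta_c$ and integer vortices for $\delta>\delta_c$. Moreover $\delta_c>0$, and}
\begin{equation}
\frac{11}{46}-\frac\kappa2\le\delta_c\le(1-\kappa)\frac\pi M .
\label{crit}
\end{equation}
Here $M$ is defined by the sharp inequality
\begin{equation}
\int w^4\le\frac2M\int|\nabla w|^2\int w^2 ,
\label{GN}
\end{equation}
and its known value is $M\simeq11.70$ \cite{Weinstein}. At $\kappa=0$ this gives $0.239<\delta_c<0.269$ for every connected graph and every $N\ge2$.

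For the lower bound, perturb $Uv$ by $a(x)\chi$ with a real $\chi\in\Sigma$. The second variation is $Q_\kappa(a)+\delta\int|a|^2$, where
\[
Q_\kappa(a)=\int|\nabla a|^2-(1-F^2)|a|^2+2\kappa(U\cdot a)^2 .
\]
So $\delta_c\ge\Lambda(\kappa)\equiv-\inf Q_\kappa(a)/\int|a|^2$. For the translation mode with a wide cutoff $\sigma$, we have $Q_1(\sigma\partial_xU)=\int|\nabla\sigma|^2|\partial_xU|^2\to0$. Since $Q_\kappa=Q_1-2(1-\kappa)\int(U\cdot a)^2$, it follows that $\Lambda(\kappa)>0$ for all $\kappa<1$.

For the explicit bound put $s=4r^2/23$ and $G^2=1-(1+s)^{-2}$. Differentiation gives
\[
\frac{-\Delta G+G/r^2}G-(1-G^2)=\frac{4s^3+s^2-8s+4}{23(1+s)^2(2+s)^2}.
\]
The numerator equals $(s-\frac34)^2(4s+7)+\frac s4+\frac1{16}$, which is positive. The ratio $y=F/G$ therefore satisfies $(rG^2y')'\ge rG^4y(y^2-1)$. It tends to $1$ at infinity and cannot have a maximum above $1$. Hence $1-F^2\ge(1+s)^{-2}$.

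For $a=(1+s)^{-3/2}$ we have
\[
\frac{\int|\nabla a|^2}{\int a^2}=\frac6{23},\qquad\frac{\int(1+s)^{-2}a^2}{\int a^2}=\frac12 ,
\]
and the angular mean of $2(U\cdot a)^2$ is $F^2a^2$. Therefore
\[
\Lambda(\kappa)\ge\frac{1+\kappa}2-\kappa-\frac6{23}=\frac{11}{46}-\frac\kappa2 .
\]
Since $F_R\to F$ locally, a cutoff of the same function gives the bound $\Lambda_R>0.239$ used earlier.

For the upper bound, first let $\kappa=0$, and put $V=1-\|\psi\|^2$ and $w=\|\eta\|$. Any solution in $\cal A$ satisfies $-\Delta\eta+L\eta=V\eta$ with $\eta\in H^1$. Testing with $\eta$ and using Eq.~(\ref{GN}), as in Keller's eigenvalue bound \cite{Keller}, gives
\begin{align*}
2\sqrt\delta\,\|\nabla w\|_{L^2}\|w\|_{L^2}&\le\int\big(|\nabla w|^2+\delta w^2\big)\le\int Vw^2\\
&\le\sqrt{2/M}\,\|V\|_{L^2}\|\nabla w\|_{L^2}\|w\|_{L^2}.
\end{align*}
If $w\not\equiv0$, Eq.~(\ref{quant}) gives $\int V^2<2\pi$, and so $\delta<\pi/M$. For $\delta\ge\pi/M$ the integer vortex is thus the only solution in $\cal A$.

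For $\kappa>0$ and equal densities, Eq.~(\ref{E}) splits as
\[
{\cal E}_{\kappa,L}(\psi)=(1-\kappa)\,{\cal E}_{0,L/(1-\kappa)}(\psi)+\kappa\av{{\cal E}_{N=1}(\psi_j)}.
\]
The integer vortex minimizes the second term, by the case $N=1$ of the two preceding results. It is the only minimizer of the first term when $\delta\ge(1-\kappa)\pi/M$. This completes the proof of Eq.~(\ref{crit}).

{\it Discussion} ---
We have obtained stable vortex $N$-omers for all connected graphs without simulation. At the $U(N)$-symmetric point, the graph energy proposed in Ref.~\cite{EN} is a function of the spectral gap alone, and the corresponding eigenspace gives the shapes. Away from that point, the function (\ref{S}) selects rods, polygons, prescribed constellations and exponentially many isomers. The skyrmion charge does not need the $U(N)$ symmetry: at equal densities, every unit-circulation solution other than the integer vortex carries it.

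Several questions are left open here. The explicit shapes are proved to be local minima in a finite disc, and $\kappa_0$ depends on its radius. We have not shown that the global minimizer of $J$ is axisymmetric, nor that $\delta_c=\Lambda(\kappa)$. For the planar ground state we control the total winding of each component, but not its number of zeros. Disconnected graphs and rotating traps are not treated.

\end{document}
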